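\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the density bound\\ for $5/2$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Postle proved that a graph on $n\ge 4$ vertices that is minimal with no
homomorphism to $C_5$ has at least $\frac{5n-2}{4}$ edges, and that only two graphs attain this
bound. We give a short self-contained proof of both statements, with no reducible configurations,
discharging or computer search. It adapts to colorings an energy argument recently used by Jafari
and by Naserasr for circular flows.
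\end{abstract}

\section{Introduction}

A \emph{homomorphism} between two graphs is a map of their vertex sets that sends edges to edges.
When the target is $C_5$, this is a coloring by elements of $\Z_5$ in which the colors of adjacent
vertices differ by $\pm1$. Such a coloring exists exactly when the circular chromatic number,
defined by Vince~\cite{vince}, is at most $5/2$.

The planar case of a conjecture of Jaeger~\cite{jaeger} predicts that girth at least $4k$ forces a
planar graph to map to $C_{2k+1}$. One line of attack retains only the sparsity of such graphs.
For $k=2$, Borodin et al.~\cite{bhikw} showed that triangle-free graphs of maximum average degree
less than $12/5$ map to $C_5$, and Dvo\v{r}\'ak and Postle~\cite{dp} improved this as follows.
Call a graph \emph{$5/2$-critical} if it is minimal under inclusion among the graphs with no
homomorphism to $C_5$. A graph $G$ with $n(G)$ vertices and $e(G)$ edges has \emph{potential}
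$p(G)=5n(G)-4e(G)$.

\begin{theorem}[\cite{dp}]\label{thm-bound}
Apart from $C_3$, all $5/2$-critical graphs have potential at most $2$.
\end{theorem}

By Euler's formula, it follows that planar and projective-planar graphs of girth at least $10$ map
to $C_5$. For planar graphs, this consequence has since been reproved by Cranston and
Li~\cite{cl}, by Cranston et al.~\cite{clsww} and by Naserasr~\cite{naserasr}. These proofs pass
to flows in the dual graph, and so they do not give Theorem~\ref{thm-bound}.

The main theorem of~\cite{dp} also settles the case of equality. It involves two subdivisions of
$K_4$, each with $10$ vertices and $12$ edges. In $E_1$, the three edges at one vertex of $K_4$ are
kept and the other three become paths of length $3$. In $E_2$, one edge is kept, the opposite edge
becomes a path of length $3$, and the other four become paths of length $2$.

\begin{theorem}[\cite{dp}]\label{thm-main}
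Every $5/2$-critical graph with potential at least $2$ is one of $C_3$, $E_1$ and $E_2$.
\end{theorem}

The proof in~\cite{dp}, the only one we know of, excludes a long list of configurations from a
smallest counterexample, uses a computer enumeration to shorten the treatment of small graphs, and
ends with discharging. In the proof given here, Theorem~\ref{thm-bound} comes from a single chain
of inequalities, and Theorem~\ref{thm-main} from examining when that chain is tight.

The induction is easier in the setting of group colorings, which goes back to Jaeger et
al.~\cite{jlpt}; its dual is the setting of~\cite{cl,clsww}. From now on we allow loops and
parallel edges, which form cycles of length $1$ and $2$. Each edge gives two opposite \emph{arcs}
$e$ and $\bar e$, and a function $a$ on arcs is \emph{antisymmetric} if $a(\bar e)=-a(e)$ for all
$e$. For a function $h$ on vertices and an arc $e$ from $x$ to $y$, let $dh(e)=h(y)-h(x)$.

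A \emph{labeled graph} is a pair $(G,g)$, where $g$ is antisymmetric with values in $\Z_5$. A
\emph{coloring} of it is a function $\varphi:V(G)\to\Z_5$ such that $g+d\varphi$ is $\pm1$ on every
arc. A labeled graph is \emph{critical} if it is minimal under inclusion with no coloring. Thus the
case $g=0$ of the next statement contains Theorem~\ref{thm-bound}.

\begin{theorem}\label{thm-labeled}
If $(G,g)$ is critical, then $G$ is a triangle or $p(G)\le 2$.
\end{theorem}

We call a critical labeled graph $(G,g)$ a \emph{candidate} if $G$ is not a cycle, $p(G)\ge2$, and
Theorem~\ref{thm-labeled} holds for all labeled graphs with fewer edges.

Our main tool comes from the work of Jafari~\cite{jafari} on circular flows. We follow its
exposition by Naserasr~\cite{naserasr}, who traces it further to a lattice-coset method of Alon,
Buci\'c and Davies. One chooses edge weights for which a random spanning tree has prescribed edge
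probabilities, and then minimizes the corresponding energy over a coset of a lattice. Transferred
directly from flows to colorings, this argument requires every non-empty subgraph to have potential
at least $5$, which a candidate misses by up to three units. We add two ideas. The missing units
can be spread over the edges so that no cycle receives more than two, while a cycle that obstructs
a coloring needs at least two by parity. Moreover, if equality holds then the minimizer is not
unique, and comparing two minimizers forces a subdivision of $K_4$.

Section~\ref{sec-prop} bounds the potentials of the subgraphs of a candidate
(Lemma~\ref{lem-pot}) and uses the bound to construct the weights (Lemma~\ref{lem-weights}).
Section~\ref{sec-energy} contains the chain of inequalities (Lemma~\ref{lem-tight}) and the
analysis of equality. We also note there that the bound extends to longer odd cycles.

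\section{The properties of a candidate}\label{sec-prop}

\begin{observation}\label{obs-block}
Let $(G,g)$ be critical. If $G$ is a cycle, then $p(G)=e(G)\le3$. Otherwise, $G$ is connected and
loopless, has minimum degree at least two, and any two of its edges lie on a common cycle.
\end{observation}
\begin{proof}
For $\ell\ge4$, the sums of $\ell$ terms $\pm1$ cover $\Z_5$, so every labeled cycle of length
$\ell$ has a coloring. Adding a constant to a coloring gives a coloring, so colorings of the
blocks of $G$ can be combined (each loop counts as a block). Hence $G$ is a single block, and it
is neither $K_1$ nor $K_2$.
\end{proof}

All lemmas and corollaries below concern a fixed candidate $(G,g)$. A \emph{branch vertex} is a
vertex of degree at least three. As in~\cite{dp}, a \emph{string} is a path that joins two branch
vertices and contains no other. By Observation~\ref{obs-block}, $G$ is a subdivision of a loopless
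graph $M$ whose vertices are the branch vertices and whose edges are the strings. We have
$2e(M)\ge 3n(M)$ and $e(M)\ge3$.

The first lemma is the usual step of the potential method of Kostochka and Yancey~\cite{ky}, also
used in~\cite{dp}. The labels let us shrink a colored subgraph to one vertex.

\begin{lemma}\label{lem-pot}
If $H$ is a proper subgraph of $G$ with at least one edge, then $p(H)\ge p(G)+2$. If equality
holds, then all edges of $G$ outside $H$ lie in one string.
\end{lemma}
\begin{proof}
We use induction on $e(G)-e(H)$. Take a coloring $\varphi$ of $H$ and extend it by zero to $V(G)$.
Form $G'$ from $G$ by replacing the labels by $g+d\varphi$, deleting the edges of $H$, and
identifying all vertices of $H$ to one vertex $z$. If $G'$ had a coloring $\psi$, then viewing
$\psi$ as a function on $V(G)$ that is constant on $V(H)$, we would get a coloring $\varphi+\psi$
of $(G,g)$. So $G'$ has a critical subgraph $K$. It contains $z$, because $G'-z$ is a proper
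subgraph of $G$ with its original labels.

Let $H'\subseteq G$ consist of $H$, the vertices of $K-z$ and the edges of $K$. Then
$p(H')=p(H)+p(K)-5$. Since $K$ has fewer edges than $G$, it satisfies Theorem~\ref{thm-labeled}.
Hence $p(H)\ge p(H')+2$, with equality only if $K$ is a triangle. If $H'\ne G$, induction gives
$p(H)\ge p(G)+4$. If $H'=G$ and $K$ is a triangle, then both vertices of $K-z$ have degree two in
$G$, so the edges of $K$ lie in one string.
\end{proof}

Taking $H=K_2$ shows that $p(G)\le4$, so $1\le 5-p(G)\le3$. Divide the amount $5-p(G)$ equally
among the strings, and divide the share of each string equally among its edges. Let $s(e)>0$ be
the amount received by the edge $e$. A function on edges, such as $s$, is given the same value on
both arcs of an edge, and we write $s(H)$ for its sum over the edges of $H$.

We have $p(G)+s(G)=5$, and every proper subgraph $H$ with at least one edge satisfies
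\begin{equation}\label{eq-strict}
p(H)+s(H)>5.
\end{equation}
Indeed, this says that $s(G)-s(H)<p(H)-p(G)$. The left side is less than $3$. If the right side is
less than $3$, then by Lemma~\ref{lem-pot} it equals $2$ and the left side is at most
$3/e(M)\le1$.

Given positive edge weights $w$, let $\pi(H)=\prod_{e\in E(H)}w(e)$. The \emph{random tree} is a
spanning tree $T$ of $G$ chosen with probability $\pi(T)/Z$, where $Z$ is the normalizing constant.
The next lemma is an instance of the standard maximum entropy construction;
see~\cite{agmos,naserasr}.

\begin{lemma}\label{lem-weights}
The weights can be chosen so that $\Pr[e\notin T]=\frac{1+s(e)}{5}$ for every edge $e$.
\end{lemma}
\begin{proof}
Let $t(e)=(4-s(e))/5$, so that $t(H)=n(H)-(p(H)+s(H))/5$. Then $t(G)=n(G)-1$, and
by~\eqref{eq-strict} there is $\delta>0$ such that $t(H)\le n(H)-1-\delta$ for every proper
subgraph $H$ with at least one edge. For $y\in\R^{E(G)}$, let
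\[
F(y)=\log\sum_T\exp(y(T))-\sum_e t(e)y(e),
\]
where the first sum is over all spanning trees. The partial derivatives of $F$ are
$\Pr[e\in T]-t(e)$, computed for the weights $w=\exp(y)$. So it suffices to show that $F$ attains
a minimum.

Adding a constant to $y$ does not change $F$, so we may restrict attention to $y$ with $\min y=0$.
For $0\le\theta<\max y$, the edges with $y(e)>\theta$ and their ends form a non-empty proper
subgraph $G_\theta$. Build a spanning tree $T_0$ greedily, considering the edges in order of
decreasing $y$. Then $T_0$ contains a spanning tree of each component of each $G_\theta$, and so
$e(T_0\cap G_\theta)\ge t(G_\theta)+\delta$. Therefore
\[
F(y)\ge y(T_0)-\sum_e t(e)y(e)
=\int_0^{\max y}\bigl(e(T_0\cap G_\theta)-t(G_\theta)\bigr)\,d\theta\ge\delta\max y,
\]
and the minimum exists by compactness.
\end{proof}

It remains to express that $(G,g)$ has no coloring. A \emph{lift} is an antisymmetric function $a$
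whose values are odd integers and which is congruent to $g$ modulo $5$. Lifts exist because $5$ is
odd. A \emph{directed cycle} $C$ is a cycle of $G$ with one of its two directions. We write $|C|$
for its length and $a(C)$ for the sum of $a$ over its arcs. The following is a version of
Minty's criterion~\cite{minty}.

\begin{lemma}\label{lem-minty}
For every lift $a$, some directed cycle $C$ satisfies $a(C)\ge|C|+2$.
\end{lemma}
\begin{proof}
Give each arc $e$ the integer cost $(1-a(e))/2$. Two opposite arcs have total cost $1$, and a
directed cycle $C$ has cost $(|C|-a(C))/2$. If the lemma fails, then no closed walk has negative
cost. Let $h(v)$ be the least cost of a walk from a fixed vertex to $v$. Then
$dh(e)\le(1-a(e))/2$, that is, $a+2dh\le1$ on every arc. As $a+2dh$ is antisymmetric with odd
values, all its values are $\pm1$. Thus $2h$ modulo $5$ is a coloring, a contradiction.
\end{proof}

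\section{Minimizing the energy}\label{sec-energy}

Fix the weights $w$ from Lemma~\ref{lem-weights}. For an arc $f$ whose edge is not in $T$, let
$C(T,f)$ be the cycle of $T+f$, directed along $f$. For a real antisymmetric function $a$, let
\begin{equation}\label{eq-hat}
\hat a(f)=\sum_{T\not\ni f}\frac{\pi(T)}{Z}\,a(C(T,f)).
\end{equation}
If $A$ is an arc or a directed cycle, let $\chi_A$ be $1$ on the arcs of $A$, $-1$ on their
opposites, and $0$ elsewhere. A \emph{circulation} is an antisymmetric function that sums to zero
over the arcs leaving each vertex. The next fact is due to Kirchhoff~\cite{kirchhoff}.

\begin{lemma}\label{lem-kirchhoff}
We have $\hat a=a-dh$ for some $h:V(G)\to\R$, and the product $w\hat a$ is a circulation.
\end{lemma}
\begin{proof}
For each spanning tree $T$, choose $h_T$ with $dh_T=a$ on $T$. Then $a-dh_T$ is zero on $T$ and
equals $a(C(T,f))$ on every other arc $f$. Averaging over $T$ proves the first claim.
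Multiplying~\eqref{eq-hat} by $w(f)$ and substituting $U=T+f$ gives
\[
w\hat a=\sum_U\frac{\pi(U)}{Z}\,a(C_U)\,\chi_{C_U}.
\]
Here $U$ ranges over the connected spanning subgraphs with exactly one cycle $C_U$, which is
directed arbitrarily. Each $\chi_{C_U}$ is a circulation, and the second claim follows.
\end{proof}

For antisymmetric functions, let $\langle a,b\rangle=\sum_e w(e)a(e)b(e)$, with one arc taken from
each edge. For an arc $e$, let $u_e=\widehat{\chi_e}$. Since $w\hat a$ is a circulation,
$\langle\hat a,dh\rangle=0$ for all $h$, and hence
$\langle\hat a,u_e\rangle=\langle\hat a,\chi_e\rangle=w(e)\hat a(e)$. In particular,
$\langle u_e,u_e\rangle=w(e)u_e(e)$, where $u_e(e)=\Pr[e\notin T]=(1+s(e))/5$ by~\eqref{eq-hat}.
So the \emph{energy} $\mathcal E(a)=\langle\hat a,\hat a\rangle$ satisfies
\begin{equation}\label{eq-change}
\mathcal E(a-10\chi_e)-\mathcal E(a)=20\,w(e)\bigl(1+s(e)-\hat a(e)\bigr).
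\end{equation}

A lift is \emph{optimal} if no lift has smaller energy. Optimal lifts exist: a bound on the energy
bounds the integers $a(C)=\hat a(C)$, and these determine $\hat a$. A directed cycle $C$ is
\emph{tight} for an optimal lift $a$ if it contains all branch vertices, $a(C)=|C|+2$, and
$\hat a(e)=1+s(e)$ for every arc $e$ of $C$. A \emph{tight cycle} is one that is tight for some
optimal lift.

\begin{lemma}\label{lem-tight}
We have $p(G)=2$, the graph $M$ is cubic, and every optimal lift has a tight cycle.
\end{lemma}
\begin{proof}
Let $a$ be an optimal lift. For every arc $e$, the function $a-10\chi_e$ is also a lift, so
$\hat a(e)\le1+s(e)$ by~\eqref{eq-change}. The cycle $C$ from Lemma~\ref{lem-minty} consists of at
most $n(M)$ strings, and thus
\[
2\le a(C)-|C|=\hat a(C)-|C|\le s(C)\le\frac{n(M)}{e(M)}\,(5-p(G))\le\frac23\cdot3=2.
\]
Equality holds throughout, which gives all the claims.
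\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-bound} and~\ref{thm-labeled}]
A counterexample to Theorem~\ref{thm-labeled} with the fewest edges is not a cycle, by
Observation~\ref{obs-block}. So it is a candidate with potential at least $3$, contrary to
Lemma~\ref{lem-tight}. Theorem~\ref{thm-bound} follows by taking $g=0$.
\end{proof}

The argument so far works for any odd modulus $r\ge5$. Use the potential $rn(G)-(r-1)e(G)$, and in
Theorem~\ref{thm-labeled} and the definition of a candidate, replace the triangle by $C_{r-2}$ and
the bound $2$ by $r-3$. Critical cycles then have length at most $r-2$, and the statement of
Lemma~\ref{lem-pot} is unchanged. Take $s(G)=r-p(G)$ and $t=(r-1-s)/r$, and replace $10$ and $20$
in~\eqref{eq-change} by $2r$ and $4r$. It follows that $rn(G)-(r-1)e(G)\le r-3$ for every graph
$G\ne C_{r-2}$ that is minimal with no homomorphism to $C_r$. For $r=7$ and $n(G)>16$, this
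improves the bound $e(G)\ge(17n(G)-2)/15$ of Postle and Smith-Roberge~\cite{psr}.

We return to the modulus $5$. To understand equality, we compare two optimal lifts that differ on
one edge.

\begin{lemma}\label{lem-flip}
Let $e$ be an arc of a tight cycle $C$ that ends at a branch vertex $v$.
\begin{itemize}
\item[(a)] Both arcs $f\ne\bar e$ leaving $v$ satisfy $u_e(f)>0$.
\item[(b)] There is a tight cycle $C'$ such that $u_e$ vanishes on each common edge of $C$ and
$C'$ that lies on a cycle avoiding the edge of $e$.
\end{itemize}
\end{lemma}
\begin{proof}
Every directed cycle through an arc $f$ equals $C(T,f)$ for some $T$, and so it appears
in~\eqref{eq-hat} with a positive coefficient. In (a), none of these cycles contains $\bar e$,
since both $f$ and $\bar e$ leave $v$. By Observation~\ref{obs-block}, one of them contains $e$.
Hence $u_e(f)>0$.

For (b), let $C$ be tight for $a$. By~\eqref{eq-change}, the lift $b=a-10\chi_e$ is optimal as
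well. Let $C'$ be tight for $b$, and let $f$ be an arc of $C$ whose edge lies on $C'$. Then
$\hat a(f)=1+s(f)$ and $\hat b(f)=\pm(1+s(f))$. Hence $u_e(f)=(\hat a(f)-\hat b(f))/10$ is either
$0$ or $(1+s(f))/5=\Pr[f\notin T]$. By~\eqref{eq-hat}, the second value is possible only if every
directed cycle through $f$ contains $e$.
\end{proof}

\begin{corollary}\label{cor-avoid}
Every string is avoided by some tight cycle and is used by some tight cycle. Moreover, $M$ is
$3$-edge-connected.
\end{corollary}
\begin{proof}
Let $S$ be a string and $C$ a tight cycle. If $C$ uses $S$, let $f$ be its first arc on $S$, let
$e$ be the preceding arc, and let $v$ be the branch vertex between them. A cycle through $f$ and
the third edge at $v$ avoids the edge of $e$. As $u_e(f)>0$, the cycle $C'$ from
Lemma~\ref{lem-flip} does not use $S$. This proves the first claim.

Tight cycles are Hamiltonian cycles of the cubic graph $M$. So a tight cycle that avoids another
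string at an end of $S$ must use $S$. Finally, $M$ remains Hamiltonian, and thus
$2$-edge-connected, after any one edge is deleted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G\ne C_3$ be a (simple) $5/2$-critical graph with $p(G)\ge2$. It is triangle-free and not
bipartite. By Observation~\ref{obs-block} and Theorem~\ref{thm-labeled}, $(G,0)$ is a candidate.
By Lemma~\ref{lem-tight},
\[
e(G)=p(G)+5(e(G)-n(G))=2+\tfrac52\,n(M).
\]
All values of a lift are now divisible by $5$, so the length of a tight cycle is congruent to $3$
modulo $5$, and hence is at least $8$. Therefore $n(M)\ge4$. Being cubic and $3$-edge-connected,
$M$ is then simple and $3$-connected. Also, the negative of an optimal lift is an optimal lift, so
the reverse of a tight cycle is tight.

We claim that $M=K_4$. Let $v$ be any vertex of $M$, with neighbors $v_0$, $v_1$ and $v_2$ in any
order. It suffices to show that $v_1$ and $v_2$ are adjacent in $M$. By
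Corollary~\ref{cor-avoid}, some tight cycle $C$ traverses the string from $v_0$ to $v$. Let $e$ be
its last arc on this string, and let $C'$ be given by Lemma~\ref{lem-flip}.

Write $u_e=\chi_e-dh$ as in Lemma~\ref{lem-kirchhoff}, and call the circulation $wu_e$ the
\emph{current}. It is constant along each string. On a string $xy$ other than $v_0v$, the current
from $x$ to $y$ has the sign of $h(x)-h(y)$. Positive current flows from $v_0$ to $v$ since
$u_e(e)>0$, and from $v$ to both $v_1$ and $v_2$ by Lemma~\ref{lem-flip}(a).

Let $X$ be the set of vertices at which the restriction of $h$ to $V(M)\setminus\{v\}$ is largest.
If $x\in X\setminus\{v_1,v_2\}$, then no string carries positive current into $x$, so all three
strings at $x$ carry zero current. None of them ends at $v$, and thus all neighbors of $x$ in $M$
belong to $X$. Since $M-\{v_1,v_2\}$ is connected and contains $v\notin X$, no such $x$ exists.
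So $X\subseteq\{v_1,v_2\}$, and we may assume that $v_1\in X$.

Each of $C$ and $C'$ uses two of the three strings at $v_1$, so they share one, say $S$. As $M$ is
$3$-edge-connected and $S\ne v_0v$, some cycle uses $S$ and avoids $v_0v$. By
Lemma~\ref{lem-flip}(b), $S$ carries no current. Its other end is therefore not $v$ and belongs to
$X$, so it is $v_2$. This proves the claim.

Thus $e(G)=12$. Each edge of $K_4$ is avoided by exactly one of its three Hamiltonian cycles, so
by Corollary~\ref{cor-avoid} all three are tight, and they have length $8$ in $G$. Consequently,
each of the three pairs of opposite strings has lengths $2,2$ or $1,3$. Let $k$ be the number of
pairs of the second kind. A triangle of $M$ contains one string from each pair, so its length in
$G$ has the parity of $k$. Since $G$ is not bipartite, $k$ is odd. If $k=1$, then $G=E_2$. If
$k=3$, then the three strings of length $1$ pairwise meet and do not form a triangle. Hence they
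share a vertex, and $G=E_1$.
\end{proof}

\end{document}
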